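\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\dU}{{}^{\perp_d}{\U}}
\newcommand{\Ud}{\U^{\perp_d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thmu}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Gentle algebras without surfaces]{Higher cluster tilting for gentle algebras without surfaces}
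\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haugland, Jacobsen and Schroll used a surface model to prove that a gentle algebra $\Lambda$ is derived equivalent to an algebra of Dynkin type $A$ whenever $\Db(\Lambda)$ has a $d$-cluster tilting subcategory closed under $[d]$, where $d\geq 2$. We give a short algebraic proof, which needs no description of the indecomposable objects, the morphisms or the Auslander--Reiten triangles of $\Db(\Lambda)$. It rests on one exact sequence of bimodules, obtained from the trace form on a product of matrix algebras. The same sequence gives their theorem on $d$-cluster tilting subcategories of the module category.
\end{abstract}

\maketitle

\section{Introduction}

Higher homological algebra grew out of Iyama's study of $d$-cluster tilting subcategories \cite{I07}. In a triangulated category, those that are closed under the $d$-fold suspension $[d]$ are of particular interest, since they are $(d+2)$-angulated \cite{GKO}. The standard examples lie in derived categories of $d$-representation finite $d$-hereditary algebras \cite{I11}, and one would like to know which other derived categories have such a subcategory.

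For gentle algebras, this question was answered by Haugland, Jacobsen and Schroll \cite{HJS}. The purpose of this paper is to give a simpler proof of their main result, which reads as follows. No assumption is made on the global dimension or on the characteristic.

\begin{thmu}[see Theorem~\ref{thm:main}]\label{thm:intro}
Suppose that $d\geq 2$ and that the bounded derived category of a gentle algebra $\Lambda$ has a $d$-cluster tilting subcategory $\U$ with $\U[d]\subseteq\U$. Then the quiver of $\Lambda$ is a tree, and $\Lambda$ is derived equivalent to a path algebra of Dynkin type $A$.
\end{thmu}

The proof in \cite{HJS} is the only earlier one that we know of. It takes place in the geometric model of Opper, Plamondon and Schroll \cite{OPS}, and thus depends on the classification of indecomposable complexes \cite{BM}, on a basis for the morphisms between them \cite{ALP}, and on the geometric description of the Auslander--Reiten translation. One first shows that the indecomposable perfect objects of $\U$ are arcs parallel to a boundary segment. On any surface other than a disk, one then constructs a graded arc that contradicts this. Further constructions and an analysis of their intersections are needed in infinite global dimension.

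We use none of these results. Instead, we embed $\Lambda$ in a product $M$ of $r=2|Q_0|-|Q_1|$ matrix algebras, where $Q$ is the quiver of $\Lambda$. The trace form gives an exact sequence of bimodules
\[
0\longrightarrow s_{-1}\Lambda\longrightarrow M\longrightarrow D\Lambda\longrightarrow 0,
\]
in which $s_{-1}$ is a diagonal matrix of signs. Tensoring with a perfect object of $\U$ produces a split triangle. As $M$ is semisimple, every indecomposable perfect object of $\U$ is therefore a shift of one of the $r$ simple $M$-modules. A formal argument with approximations shows that all objects of $\U$ are perfect. The dimension vectors of these $r$ modules must then span $\F_2^{Q_0}$. They also add up to zero there, so $r>|Q_0|$, which says that $Q$ is a tree.

Apart from basic homological algebra, the proof quotes two results, both stated in Section~\ref{sec:background}. One is the general fact that a cluster tilting subcategory generates the ambient category \cite{IY}. The other is the classical theorem that a gentle algebra whose quiver is a tree is derived equivalent to type $A$ \cite{AH}. It enters only in the last line, and its counterpart for disks is likewise quoted in \cite{HJS}.

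Several ingredients have predecessors. The realization of a gentle algebra by glued triangular matrices is taken from Burban and Drozd \cite{BD}, and the threads that index the blocks appear in \cite{AG,S}. As a sequence of right modules, our sequence is the sum of the extensions used in the proof of \cite[Theorem 3.1]{HJS}. The point here is that these assemble into a sequence of bimodules, which can be applied to complexes. The existence of such a sequence was suggested by the relative Calabi--Yau structures of Brav and Dyckerhoff \cite{BrD}, and a similar sign occurs in Gnedin's work on ribbon graph orders \cite{G}. We remove the sign by a special case of the principle that complexes without self-extensions do not deform \cite{HZS}. Finally, we share with \cite[Proposition 4.1]{HJS} a use of Serre duality that goes back to \cite[Proposition 3.4]{IY}.

Section~\ref{sec:background} collects the preliminaries. In Section~\ref{sec:sequence} we construct the bimodule sequence and, as a by-product, recover the result of \cite{HJS} on module categories. Theorem~\ref{thm:intro} is proved in Section~\ref{sec:derived}.

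\subsection{Conventions and notation}
We fix an integer $d\geq 2$ and an algebraically closed field $K$, and write $D=\Hom_K(-,K)$. As in \cite{HJS}, the algebra $\Lambda$ is always connected and finite dimensional. Its radical is denoted by $J$. Modules are finitely generated right modules. Paths are composed from left to right, and morphisms from right to left.

Unadorned $\Hom$ spaces are taken in the bounded derived category $\Db(\Lambda)$ of $\md\Lambda$, which is a Hom-finite Krull--Schmidt category. An object is \emph{perfect} if it is isomorphic to a bounded complex of projective modules. For such a complex $P$ we put $\nu P=P\otimes_\Lambda D\Lambda$. \emph{Serre duality} is the isomorphism
\[
\Hom(C,\nu P)\cong D\Hom(P,C),
\]
which is natural in $C\in\Db(\Lambda)$ and holds in any global dimension.

\section{Background and preliminaries}\label{sec:background}

\subsection{\texorpdfstring{$d$}{d}-cluster tilting subcategories}
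Let $\U$ be a full subcategory of $\Db(\Lambda)$. A \emph{left $\U$-approximation} of an object $C$ is a morphism $f\colon C\to X$ with $X\in\U$ through which all morphisms from $C$ to objects of $\U$ factor. Right approximations are defined dually.

\begin{definition}
The subcategory $\U$ is \emph{$d$-cluster tilting} if every object has a left and a right $\U$-approximation and $\U$ is equal to both of
\begin{align*}
\Ud&=\{C\mid \Hom(\U,C[i])=0 \text{ for } 0<i<d\},\\
\dU&=\{C\mid \Hom(C,\U[i])=0 \text{ for } 0<i<d\}.
\end{align*}
\end{definition}

Such a subcategory is closed under finite direct sums and direct summands. By the Krull--Schmidt property, a left approximation $f\colon C\to X$ can hence be chosen \emph{minimal}, meaning that every endomorphism $\varphi$ of $X$ with $\varphi f=f$ is invertible.

For subcategories $\mathcal X$ and $\mathcal Y$, let $\mathcal X*\mathcal Y$ consist of the objects $C$ that fit in a triangle $X\to C\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative. By \cite[Theorem 3.1]{IY}, any $d$-cluster tilting subcategory satisfies
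\begin{equation}\label{eq:IY}
\Db(\Lambda)=\U*\U[1]*\dots*\U[d-1].
\end{equation}
In particular, no proper triangulated subcategory contains $\U$.

\begin{lemma}\label{lem:basic}
Let $\U\subseteq\Db(\Lambda)$ be $d$-cluster tilting with $\U[d]\subseteq\U$.
\begin{enumerate}
\item We have $\U[d]=\U$, and $\Hom(\U,\U[i])=0$ unless $d$ divides $i$.
\item For every object $C$ there are morphisms $a\colon X\to C$ and $c\colon C\to Y$ with $X,Y\in\U$ such that $\Hom(a,U)$ and $\Hom(U,c)$ are injective for all $U\in\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\U[d]$ is also $d$-cluster tilting, we have $\U=\Ud\subseteq(\U[d])^{\perp_d}=\U[d]$. This gives (1).

Put $\W=\U[1]*\dots*\U[d-1]$, so that $\Hom(\W,\U)=0=\Hom(\U,\W)$ by (1). Equation \eqref{eq:IY} and its shift by $[1]$ read $\Db(\Lambda)=\U*\W=\W*\U$. We thus have triangles
\[
X\xrightarrow{a}C\to W\to X[1]\qquad\text{and}\qquad W'\to C\xrightarrow{c}Y\to W'[1]
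\]
with $X,Y\in\U$ and $W,W'\in\W$. Applying $\Hom(-,U)$ to the first and $\Hom(U,-)$ to the second proves (2).
\end{proof}

\subsection{Gentle algebras}
We use the standard definition from \cite{AS}.

\begin{definition}\label{def:gentle}
Let $Q$ be a finite quiver and $I$ an admissible ideal generated by paths of length two. The algebra $\Lambda=KQ/I$ is \emph{gentle} if:
\begin{enumerate}
\item at most two arrows start and at most two arrows end at each vertex;
\item for each arrow $\alpha$, at most one path $\alpha\beta$ of length two lies in $I$ and at most one lies outside $I$, and the same holds for the paths $\gamma\alpha$ of length two.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{AH}, see also {\cite[Chapter IV]{Happel}}]\label{thm:AH}
A gentle algebra whose quiver is a tree with $n$ vertices is iterated tilted of type $A_n$. In particular, it is derived equivalent to a path algebra of type $A_n$.
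\end{theorem}

Let $\Lambda=KQ/I$ be gentle. The paths outside $I$ form a basis of $\Lambda$. Consider the non-trivial paths that are maximal among these. By Definition~\ref{def:gentle}~(2) and admissibility, every non-trivial path outside $I$ occurs in exactly one of them, and in exactly one position.

A path of length $\ell$ makes $\ell+1$ \emph{visits} to vertices, counted with repetition. The maximal paths together visit each vertex $x$ at most twice. Indeed, if $i$ arrows end at $x$ and $o$ arrows start there, the number of visits is $i+o-p$, where $p$ counts the paths $\alpha\beta\notin I$ with middle vertex $x$. If $i=2$ then $p=o$, if $o=2$ then $p=i$, and otherwise $i+o\leq 2$.

We add trivial paths to the list of maximal paths until every vertex $x$ is visited exactly twice, and name its visits $x^+$ and $x^-$ in either order. The members $w_1,\dots,w_r$ of the resulting list are the \emph{threads} of $\Lambda$. Their lengths $\ell_i$ satisfy $\sum_i\ell_i=|Q_1|$ and $\sum_i(\ell_i+1)=2|Q_0|$, so
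\begin{equation}\label{eq:count}
r=2|Q_0|-|Q_1|.
\end{equation}

\section{A bimodule sequence for gentle algebras}\label{sec:sequence}

In this section $\Lambda=KQ/I$ is gentle. Consider the semisimple algebra
\[
M=\prod_{i=1}^r\Mat_{\ell_i+1}(K),
\]
where the rows and columns of the $i$-th block are indexed by the visits of $w_i$ in their natural order. Denote the matrix units by $E_{ab}$. Send the idempotent $e_x$ to $E_{x^+x^+}+E_{x^-x^-}$, and send the subpath of a thread that runs from a visit $a$ to a later visit $b$ to $E_{ab}$. Two non-trivial paths have a non-zero product in $\Lambda$ exactly when they are consecutive in a thread, so this is an embedding of algebras, compare \cite[Section 2]{BD}. We use it to identify
\[
\Lambda=\{m\in M\mid m \text{ is upper triangular and } m_{x^-x^-}=m_{x^+x^+} \text{ for all } x\in Q_0\}.
\]

Let $V_1,\dots,V_r$ be the simple $M$-modules, viewed as $\Lambda$-modules. Thus $V_i$ is the space of row vectors of the $i$-th block. It is uniserial, and in particular indecomposable, because $J$ consists of all strictly upper triangular elements of $M$. As $\dim V_ie_x$ is the number of visits of $w_i$ to $x$, we have
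\begin{equation}\label{eq:two}
\sum_{i=1}^r\dim V_ie_x=2\qquad\text{for all } x\in Q_0.
\end{equation}

For $q\in K^\times$, let $s_q\in M$ be the diagonal matrix with entry $1$ at each $x^+$ and entry $q$ at each $x^-$. The formula $\sigma_q(\lambda)=s_q^{-1}\lambda s_q$ defines an automorphism of $\Lambda$ that fixes each $e_x$ and multiplies each path by a power of $q$. In particular, $s_q\Lambda=\Lambda s_q$ is a sub-bimodule of $M$.

\begin{proposition}\label{prop:sequence}
There is an exact sequence of $\Lambda$-bimodules
\[
0\longrightarrow s_{-1}\Lambda\longrightarrow M\longrightarrow D\Lambda\longrightarrow 0.
\]
\end{proposition}

\begin{proof}
Let $\tr\colon M\to K$ be the sum of the traces of the blocks. The form $\tr(mm')$ is symmetric and non-degenerate, so $m\mapsto\tr(m\,\cdot)|_\Lambda$ is a surjective bimodule map $M\to D\Lambda$. An element $m$ lies in its kernel if and only if
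\[
\tr(mE_{ab})=m_{ba}=0\qquad\text{and}\qquad\tr(me_x)=m_{x^+x^+}+m_{x^-x^-}=0
\]
for all visits $a<b$ of a common thread and all vertices $x$. These equations define $s_{-1}\Lambda$.
\end{proof}

\begin{example}
Let $Q$ be the quiver $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$ and let $I=(\alpha\beta)$. The threads are $\alpha$, $\beta$, $e_1$ and $e_3$, so $M=\Mat_2(K)\times\Mat_2(K)\times K\times K$. The $V_i$ are the four indecomposable modules that are projective or injective. Their even shifts are the indecomposable objects of the $2$-cluster tilting subcategory of $\Db(\Lambda)$ in \cite[Example 2.2]{HJS}.
\end{example}

The next statement recovers \cite[Theorem 3.1]{HJS}, since a $d$-cluster tilting subcategory of $\md\Lambda$ contains both $\Lambda$ and $D\Lambda$. It is not needed for Theorem~\ref{thm:intro}.

\begin{corollary}
If $\Ext^1_\Lambda(D\Lambda,\Lambda)=0$, then $\Lambda$ is a Nakayama algebra with $J^2=0$.
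\end{corollary}

\begin{proof}
As right modules we have $s_{-1}\Lambda\cong\Lambda$, so the sequence splits. Every indecomposable projective or injective module is then one of the uniserial modules $V_i$, and $\Lambda$ is Nakayama. Suppose that $\alpha\beta\notin I$, with middle vertex $x$, and write $e_x\Lambda\cong V_i$. The thread $w_i$ is non-trivial and starts at $x$, so its first arrow is $\beta$. Hence $\alpha w_i\notin I$, contrary to maximality.
\end{proof}

To apply Proposition~\ref{prop:sequence} to complexes, we must remove the sign. The following lemma is an instance of the rigidity of complexes without self-extensions \cite[Section 2]{HZS}. We include a direct proof.

\begin{lemma}\label{lem:twist}
Let $X$ be a bounded complex of projectives with $\Hom(X,X[1])=0$. Then $X\otimes_\Lambda s_q\Lambda\cong X$ for all $q\in K^\times$.
\end{lemma}

\begin{proof}
Write the terms of $X$ as sums of modules $e_x\Lambda$, so that the differential $\partial$ is a matrix over $\Lambda$. Since $\lambda s_q=s_q\sigma_q(\lambda)$, the complex $X\otimes_\Lambda s_q\Lambda$ is isomorphic to the complex $X_q$ with the same terms and differential $\partial_q=\sigma_q(\partial)$. The set $G=\{q\in K^\times\mid X_q\cong X\}$ is a subgroup, because $(X_q)_{q'}=X_{qq'}$. As $K^\times$ is infinite, it suffices to show that $G$ has finite complement.

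The differential $\partial_q$ is a Laurent polynomial in $q$. Replacing $q$ by a variable $z$, we get a complex $E$ of finitely generated free $K[z^{\pm1}]$-modules with
\[
E^n=\bigoplus_j\Hom_\Lambda(X^j,X^{j+n})\otimes_KK[z^{\pm1}],\qquad
\delta(\varphi)=\partial_z\varphi-(-1)^n\varphi\partial.
\]
The quotient $E/(z-1)E$ is the endomorphism complex of $X$, whose first cohomology vanishes by assumption. By the long exact sequence, multiplication by $z-1$ is surjective on $H^1(E)$. It is then also injective, as this module is noetherian.

Now $\delta(\id)=\partial_z-\partial=(z-1)\psi$ for some $\psi\in E^1$, and $\psi$ is a cocycle since $E$ is free. Its class is killed by $z-1$, so $\psi=\delta(\eta)$ for some $\eta\in E^0$. The cocycle $\varphi=\id-(z-1)\eta$ specializes at each $q$ to a chain map $X\to X_q$. Its determinant on the underlying vector space of $X$ is a Laurent polynomial with value $1$ at $z=1$. The chain map is thus invertible for all but finitely many $q$.
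\end{proof}

\section{Cluster tilting in the derived category}\label{sec:derived}

Throughout this section, $\U$ is a $d$-cluster tilting subcategory of $\Db(\Lambda)$ with $\U[d]\subseteq\U$. We begin with a result that does not require $\Lambda$ to be gentle. It is needed only when the global dimension is infinite.

\begin{proposition}\label{prop:factor}
Let $\Lambda$ be a finite dimensional algebra. Every morphism from a perfect object to an object of $\U$ factors through a perfect object of $\U$.
\end{proposition}

\begin{proof}
Let $f\colon P\to X$ be a minimal left $\U$-approximation of a perfect object $P$. It suffices to prove that $X$ is perfect. Choose $c\colon\nu P\to Y$ as in Lemma~\ref{lem:basic}~(2). We claim that for $Z\in\U$,
\begin{equation}\label{eq:claim}
\Hom(Z,Y)=0\quad\Longrightarrow\quad\Hom(X,Z)=0.
\end{equation}

Assume that $\Hom(Z,Y)=0$, and complete a given $h\colon X\to Z$ to a triangle $N\xrightarrow{u}X\xrightarrow{h}Z\to N[1]$. Then $\Hom(u,Y)$ is injective. Choose $a\colon X'\to N$ as in Lemma~\ref{lem:basic}~(2) and put $v=ua$, so that $\Hom(v,Y)$ is injective as well. If $g\colon X\to\nu P$ satisfies $gv=0$, then $cgv=0$, hence $cg=0$, and hence $g=0$ by the choice of $c$. Thus $\Hom(v,\nu P)$ is injective, and $\Hom(P,v)$ is surjective by Serre duality. We may therefore write $f=vf'$ with $f'\colon P\to X'$. As $X'\in\U$, we have $f'=bf$ for some $b\colon X\to X'$. Minimality of $f$ makes $vb$ invertible. Since $hv=0$, we obtain $h=0$, which proves \eqref{eq:claim}.

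Let $Z\in\U$ be arbitrary. As $Z$ and $Y$ are bounded, we have $\Hom(Z[n],Y)=0$ for $n\gg0$. It follows that
\[
\Hom(X,Z[n])=0\qquad\text{for } n\gg0,
\]
by \eqref{eq:claim} when $d$ divides $n$ and by Lemma~\ref{lem:basic}~(1) otherwise. The objects $Z$ with this property form a triangulated subcategory, which contains $\Lambda/J$ by \eqref{eq:IY}. The minimal projective resolution of $X$ is therefore bounded.
\end{proof}

For a gentle algebra, the bimodule sequence leaves only finitely many candidates, up to shift, for the indecomposable perfect objects of $\U$.

\begin{proposition}\label{prop:perfect}
Let $\Lambda$ be gentle. Every indecomposable perfect object $X$ of $\U$ is isomorphic to a shift of one of the modules $V_1,\dots,V_r$.
\end{proposition}

\begin{proof}
Represent $X$ by a bounded complex of projectives. For $Z\in\U$ and $0<i<d$, Serre duality and Lemma~\ref{lem:basic}~(1) give
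\[
\Hom(Z,\nu X[i])\cong D\Hom(X,Z[-i])=0,
\]
so $\nu X\in\Ud=\U$. Tensor the sequence in Proposition~\ref{prop:sequence} with $X$. Since $\Hom(X,X[1])=0$, Lemma~\ref{lem:twist} applies, and we get a triangle
\[
X\longrightarrow X\otimes_\Lambda M\longrightarrow\nu X\longrightarrow X[1].
\]
The last morphism is zero because $\nu X$ and $X$ lie in $\U$. Hence $X$ is a direct summand of $X\otimes_\Lambda M$. The latter is a bounded complex over the semisimple algebra $M$, and so is quasi-isomorphic to a finite direct sum of shifts of the $V_i$. The Krull--Schmidt property finishes the proof.
\end{proof}

The main theorem follows by combining the two propositions.

\begin{theorem}\label{thm:main}
Suppose that $d\geq 2$ and that the bounded derived category of a gentle algebra $\Lambda=KQ/I$ has a $d$-cluster tilting subcategory $\U$ with $\U[d]\subseteq\U$. Then $Q$ is a tree, and $\Lambda$ is derived equivalent to a path algebra of Dynkin type $A$.
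\end{theorem}

\begin{proof}
We first show that every $Z\in\U$ is perfect. For a perfect object $X$, the space $\Hom(X[n],Z)$ vanishes for all but finitely many $n$. By Proposition~\ref{prop:perfect}, the source of the evaluation morphism
\[
g\colon\bigoplus_X\Hom(X,Z)\otimes_KX\longrightarrow Z
\]
is therefore a finite sum, where $X$ runs through the indecomposable perfect objects of $\U$ up to isomorphism. By Proposition~\ref{prop:factor}, every morphism from a perfect object to $Z$ factors through $g$.

Let $h\colon Z\to C$ be the morphism to the cone of $g$. Represent $Z$ by a right bounded complex of projectives, and consider the triangle of brutal truncations
\[
Z^{\geq-n}\longrightarrow Z\longrightarrow Z^{<-n}\longrightarrow Z^{\geq-n}[1].
\]
The first morphism factors through $g$, so $h$ factors through $Z^{<-n}$. As $C$ is bounded, we have $\Hom(Z^{<-n},C)=0$ for $n\gg0$. Thus $h=0$ and $g$ is a split epimorphism, so $Z$ is perfect.

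Proposition~\ref{prop:perfect} now shows that every object of $\U$ is a direct sum of shifts of the $V_i$. By \eqref{eq:IY}, the classes of $V_1,\dots,V_r$ generate the Grothendieck group of $\Db(\Lambda)$, which is identified with $\mathbb{Z}^{Q_0}$ by taking dimension vectors. Modulo $2$, these $r$ vectors span $\F_2^{Q_0}$, and their sum is zero by \eqref{eq:two}. Together with \eqref{eq:count}, this yields
\[
|Q_0|\leq r-1=2|Q_0|-|Q_1|-1.
\]
Hence $|Q_1|\leq|Q_0|-1$, and the connected quiver $Q$ is a tree. The derived equivalence is given by Theorem~\ref{thm:AH}.
\end{proof}

\end{document}
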